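\documentclass[a4paper,preprint,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ttheta}{{\theta_0}}
\newcommand{\htheta}{{\hat{\theta}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Sharp rates for the inference of a general model using pseudo-likelihood methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum pseudo-likelihood method is known to be consistent for a general model. We show that its finite-sample error bound is that of maximum likelihood multiplied by the relaxation time $T$ of Glauber dynamics, and that this factor is attained at every positive distribution of Ising spins. We then introduce a $k$-step version of the method, also free of partition functions, which reduces the factor to $1+T/k$, and we prove a lower bound of the same form for all methods that only evaluate energies. Finally, without any mixing assumption, we learn a sampler whose error is the maximum likelihood rate plus a term that counts metastable states.
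\end{abstract}

\maketitle

Reconstructing an energy function from observed configurations is a common task in the statistical physics of neural activity and of protein sequences~\cite{schneidman,ekeberg}. The benchmark for this task is the maximum likelihood (ML) method. Given $L$ samples and an arbitrary finite family $\Theta$ of candidates that contains the truth, its squared Hellinger error is at most of order $\log|\Theta|/L$~\cite{wong}. However, ML needs the partition function of every candidate. It is therefore natural to ask how many more samples are needed when partition functions are not available.

Boltzmann learning~\cite{ackley} replaces the partition function by long Monte Carlo runs, and contrastive divergence~\cite{hinton} by short runs started at the data. Conditional noise-contrastive estimation~\cite{ceylan} learns to tell each datum from a perturbed copy, and contrastive divergence can be read as the case where the copy is produced by the model's own dynamics~\cite{yair}. Convergence rates for these contrastive methods are known in exponential families~\cite{glaser,ryu}. Short runs from the data also give exact significance tests~\cite{besagclifford} and, as shown recently, e-values for unnormalised models~\cite{dombowsky}.

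The maximum pseudo-likelihood (MPL) method~\cite{besag} uses only single-site conditional distributions. Mozeika, Dikmen and Piili~\cite{mozeika} related its objective to the likelihood and proved weak consistency for a general discrete model (see also~\cite{nguyen}). Later work made this quantitative. The asymptotic variance of MPL in a smooth parametric model is controlled by the spectral gap of Glauber dynamics~\cite{li}. The finite-sample bounds for general models~\cite{khr,li} need a stronger property of the fitted model, approximate tensorisation of entropy, and sharper bounds are available for Ising models~\cite{dky}. When the dynamics is slow, MPL can miss the weights of the modes~\cite{khr,cai}. Koehler, Lee and Vuong~\cite{klv} showed that one can still sample correctly by running the fitted dynamics from the data, with a sample size that grows with the length of the run.

In this paper we determine the cost of avoiding the partition function in terms of the relaxation time $T$. We first reverse the inequality of Ref.~\cite{mozeika} and deduce that MPL has error at most of order $T\log|\Theta|/L$, Eq.~\eqref{eq:mpl}. The factor $T$ is attained at every positive distribution of Ising spins (Theorem~\ref{thm:mpl}). Next we define a $k$-step pseudo-likelihood, with error at most of order $(1+T/k)\log|\Theta|/L$, Eq.~\eqref{eq:kstep}, and we bound from below the error of every method that only evaluates energies (Theorem~\ref{thm:query}). Lastly we remove all mixing assumptions, Eq.~\eqref{eq:sampler}. For a distribution with $m$ modes this gives a sampler of accuracy $\varepsilon$ from $O((m+\log|\Theta|)/\varepsilon^2)$ samples, with no further dependence on the system size or on the length of the run.

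%

Let us fix the setting. We observe independent samples $s^1,\ldots,s^L$ from $P=P_\ttheta$, where $s=(s_1,\ldots,s_N)$ and each $s_i$ takes values in a finite or countable set. The model is an arbitrary family $P_\theta=w_\theta/Z_\theta$, $\theta\in\Theta$, with $\ttheta\in\Theta$ and $w_\theta=\mathrm{e}^{-E_\theta}$. Infinite energies are allowed. We write $s_{-i}$ for all variables except $s_i$, and put $P_\theta(s_i|s_{-i})=0$ when $P_\theta(s_{-i})=0$.

Let $K_\theta$ be the transition matrix of Glauber dynamics, which picks a site uniformly and redraws it from $P_\theta(s_i|s_{-i})$. In the inner product $\langle g,g'\rangle_\theta=\sum_sP_\theta(s)g(s)g'(s)$ it is an average of $N$ orthogonal projections, so its spectrum lies in $[0,1]$. The \textit{relaxation time} $T_\theta\in[1,\infty]$ is the smallest constant such that $\Var_\theta\, g\le T_\theta\langle g,(1-K_\theta)g\rangle_\theta$ for all $g$. It counts single updates, so that $T_\theta=N$ for independent spins. The subscript $0$ will stand for $\ttheta$. Splitting a function $g$ into its mean and the remainder, we find for $\langle g,g\rangle_\theta\le1$ that
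\begin{align}\label{eq:spec}
1-\langle g,1\rangle_\theta^2\le T_\theta^{(k)}\left(1-\langle g,K_\theta^kg\rangle_\theta\right),\qquad
T_\theta^{(k)}=\frac{1}{1-(1-1/T_\theta)^k}\le1+\frac{T_\theta}{k}.
\end{align}
Note that $T_\theta^{(1)}=T_\theta$.

We measure the error of a candidate in two ways. With $f=P_\theta/P$ and $A(x,x')=2\sqrt{xx'}/(x+x')$, where $A(0,0)=0$, we define
\begin{align}\label{eq:loss}
\Hl(\theta)=1-\Big(\sum_s\sqrt{P(s)P_\theta(s)}\Big)^2,\qquad
\Delta(\theta)=1-\sum_{s,y}P(s)P(y)A(f(s),f(y)).
\end{align}
The first is within a factor of two of the squared Hellinger distance, and it bounds the total variation distance by $\TV(P,P_\theta)^2\le\Hl(\theta)$. The second measures the error $G=E_\theta-E_\ttheta$ in the energy, because $A(f(s),f(y))=1/\cosh[(G(s)-G(y))/2]$. Thus $\Delta$ is small exactly when the energy is recovered, up to an additive constant, on most configurations drawn from $P$. For small $G$ both errors equal $\Var_0\,G/4$ to leading order.

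Both errors have dynamical counterparts. Let $u=\sqrt{P/P_\theta}$ on the support of $P_\theta$. For a transition matrix $S$ we put
\begin{align}\label{eq:ab}
\beta_S(\theta)=1-\langle u,Su\rangle_\theta,\qquad
\alpha_S(\theta)=1-\sum_{s,y}P(s)S(s,y)A(f(s),f(y)),
\end{align}
where $S$ is reversible for $P_\theta$ in the first case and for $P$ in the second. Both quantities are non-negative. We apply \eqref{eq:spec} with $g=u$. We also note that $A(x,x')=\int_0^\infty\phi_t(x)\phi_t(x')\,\mathrm{d}t$, with $\phi_t(x)=\sqrt{2x}\,\mathrm{e}^{-tx}$, and that $A(x,x)\le1$. Hence \eqref{eq:spec}, which holds equally for functions with values in a Hilbert space, applies under $P$ to $g(s)=\phi_\cdot(f(s))$. This gives
\begin{align}\label{eq:key}
\Hl(\theta)\le T_\theta^{(k)}\,\beta_{K_\theta^k}(\theta),\qquad
\Delta(\theta)\le T_0^{(k)}\,\alpha_{K_0^k}(\theta).
\end{align}
The second inequality involves only the relaxation time of the true distribution. The first, for $k=1$, is a classical version of the fidelity bound used to certify quantum states in Ref.~\cite{huang}.

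%

We now turn to the MPL method, which maximises
\begin{align}
\PL_L(\theta)=\frac1L\sum_{\mu=1}^L\sum_{i=1}^N\log P_\theta(s_i^\mu|s_{-i}^\mu).
\end{align}
For given $i$ and $s_{-i}$, let $p$ and $p_\theta$ be the conditional distributions of $s_i$ under $P$ and $P_\theta$, and let $a=\sum_{s_i}\sqrt{p\,p_\theta}$. Let $\rho(\theta)$ be the average of $1-a$ over a uniform $i$ and over $s_{-i}\sim P$. Then $\langle u,K_\theta u\rangle_\theta$ is the average of $a^2$, so $\beta_{K_\theta}\le2\rho$.

To bound $\alpha_{K_0}$ we put $x=p_\theta/p$ and use that $A$ is unchanged when both arguments are rescaled. The Cauchy--Schwarz inequality, with $\int\phi_t(1)^2\mathrm{d}t=1$, gives
\begin{align*}
\sum_{s_i,y_i}p(s_i)p(y_i)A(x(s_i),x(y_i))=\int_0^\infty\Big(\sum_{s_i}p\,\phi_t(x)\Big)^2\mathrm{d}t\ge\Big(\sum_{s_i}p\,A(x,1)\Big)^2 .
\end{align*}
Since $1-A(x,1)\le(1-\sqrt x)^2$ and $\sum p\,(1-\sqrt x)^2\le2(1-a)$, the right-hand side is at least $1-4(1-a)$. Hence $\alpha_{K_0}\le4\rho$, and \eqref{eq:key} becomes
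\begin{align}\label{eq:reverse}
\Hl(\theta)\le2T_\theta\,\rho(\theta),\qquad\Delta(\theta)\le4T_0\,\rho(\theta).
\end{align}
Let $D$ denote relative entropy and let $D_i$ be the average of $D(p\|p_\theta)$ at site $i$. It was shown in Ref.~\cite{mozeika} that $\sum_iD_i\le ND(P\|P_\theta)$. As $D(p\|p_\theta)\ge2(1-a)$, we have $2N\rho\le\sum_iD_i$, so \eqref{eq:reverse} is a converse to that inequality.

It remains to control $\rho$ from the data, for which we adapt the bracketing argument used for ML~\cite{wong}. We say that functions $b=(b_1,\ldots,b_N)$ \textit{cover} $\theta$ at scale $\eta$ if $b_i(s)\ge P_\theta(s_i|s_{-i})$ everywhere and the average of $\sum_{s_i}(b_i-p_\theta)$ over $i$ and $s_{-i}$ is at most $\eta$. Let $\mathcal N(\eta)$ be the least number of such $b$ needed to cover $\Theta$. For a finite family $\mathcal N(0)\le|\Theta|$. We define $\PL_L(b)$ and $\rho(b)$ by putting $b_i$ in place of $p_\theta$. A geometric mean is at most the arithmetic mean, so
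\begin{align*}
\E\exp\Big[\frac{L}{2N}\big(\PL_L(b)-\PL_L(\ttheta)\big)\Big]
\le\bigg(\frac1N\sum_{i=1}^N\sum_sP(s)\sqrt{\frac{b_i(s)}{P(s_i|s_{-i})}}\bigg)^L\le\mathrm{e}^{-L\rho(b)}.
\end{align*}
By Markov's inequality and a union bound, with probability at least $1-\delta$ every $b$ in the cover with $\PL_L(b)\ge\PL_L(\ttheta)$ has $\rho(b)\le\log(\mathcal N(\eta)/\delta)/L$. If $b$ covers $\theta$, then $\PL_L(b)\ge\PL_L(\theta)$ and
\begin{align*}
\sqrt p\,(\sqrt{b_i}-\sqrt{p_\theta})
&=(\sqrt p-\sqrt{p_\theta})(\sqrt{b_i}-\sqrt{p_\theta})+\tfrac12(b_i-p_\theta)-\tfrac12(\sqrt{b_i}-\sqrt{p_\theta})^2\\
&\le\tfrac14(\sqrt p-\sqrt{p_\theta})^2+(b_i-p_\theta).
\end{align*}
Summing and averaging, we obtain $\rho(\theta)\le2\rho(b)+2\eta$. Thus, for any model, with probability at least $1-\delta$ every $\htheta$ with $\PL_L(\htheta)\ge\PL_L(\ttheta)$, and in particular the MPL estimator, satisfies
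\begin{align}\label{eq:mpl}
\Hl(\htheta)\le4T_\htheta\,r,\qquad\Delta(\htheta)\le8T_0\,r,\qquad r=\frac{\log(\mathcal N(\eta)/\delta)}{L}+\eta .
\end{align}
No positivity, continuity or compactness has been assumed. If $T_0<\infty$ and $\mathcal N(\eta)<\infty$ for all $\eta>0$, then the choice $\delta=L^{-2}$ and the Borel--Cantelli lemma give $\Delta(\htheta)\to0$ almost surely. Both conditions are automatic for a positive $P$ on a finite set, and there we obtain strong consistency, $P_\htheta\to P$.

If we regard $s$ as a single variable, then MPL is ML, $T_\theta=1$, and \eqref{eq:mpl} is the usual ML bound. So MPL loses at most the factor $T$. Theorem~\ref{thm:mpl} in the Appendix shows that it does lose this factor, whatever the positive distribution $P$ of Ising spins, for a suitable family containing $P$. In particular it can lose a factor $N$ even for independent spins.

%

This loss can be avoided. For Ising spins, MPL compares a datum with configurations one flip away, and we shall compare it with a configuration $k$ updates away. Let $\Theta$ be finite, and discard the candidates that give weight zero to some sample. For each $\chi\in\Theta$ we fix in advance a set $\mathcal S_\chi$ of $J$ transition matrices that are reversible for $P_\chi$. For each remaining $\chi$ and each $S\in\mathcal S_\chi$ we draw $y^\mu\sim S(s^\mu,\cdot)$, independently for different $\mu$, and define
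\begin{align}\label{eq:X}
X_S(\theta|\chi)=\sum_{\mu=1}^L\log\frac{2F(s^\mu)}{F(s^\mu)+F(y^\mu)},\qquad F=\frac{w_\theta}{w_\chi}.
\end{align}
Given the unordered pair $\{s,y\}$, the probability that $s$ is the datum equals $F(s)/(F(s)+F(y))$ under $\theta$ and $1/2$ under $\chi$. So $X_S$ is a conditional log-likelihood ratio, and it contains no partition function. When $P_\chi$ is uniform and $S$ flips spin $i$, this probability is $P_\theta(s_i|s_{-i})$, as in MPL. The statistic itself is known: it is the contrastive objective of Refs.~\cite{ceylan,yair}, and each ratio in it is a Besag--Clifford e-value~\cite{dombowsky}. We use it in both directions, in the manner of the test estimators of Le Cam and Birg\'e~\cite{birge}, and define
\begin{align}\label{eq:est}
\htheta=\arg\max_\theta\ \min_\chi\ \min\Big\{\min_{S\in\mathcal S_\chi}X_S(\theta|\chi),\ \min_{S\in\mathcal S_\theta}\big[-X_S(\chi|\theta)\big]\Big\}.
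\end{align}
The \textit{$k$-step MPL estimator} is the case $\mathcal S_\chi=\{K_\chi^k\}$.

To analyse \eqref{eq:est}, consider a comparison between $\ttheta$ and a rival $\theta$. Let $Y$ be the log-likelihood ratio in favour of the rival, with $Y=-\infty$ if the rival has been discarded. Then $\mathrm{e}^{Y/2}$ is a product of $L$ independent factors. If $S\in\mathcal S_\ttheta$, then $Y=X_S(\theta|\ttheta)$ and the measure $P(s)S(s,y)$ is symmetric. Symmetrising, and writing $A=A(f(s),f(y))$, we see that each factor has mean at most
\begin{align}\label{eq:case1}
\sum_{s,y}P(s)S(s,y)\sqrt{\frac{1+A}{2}}\le\sum_{s,y}P(s)S(s,y)\,\frac{3+A}{4}=1-\frac{\alpha_S(\theta)}{4}.
\end{align}
If $S\in\mathcal S_\theta$, then $Y=-X_S(\ttheta|\theta)$ and the measure $P_\theta(s)S(s,y)$ is symmetric. Writing $u=u(s)$ and $u'=u(y)$, each factor has mean
\begin{align}\label{eq:case2}
\sum_{s,y}P_\theta(s)S(s,y)\,\frac{u+u'}{2}\sqrt{\frac{u^2+u'^2}{2}}
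&\le\sum_{s,y}P_\theta(s)S(s,y)\Big[\frac38(u^2+u'^2)+\frac{uu'}{4}\Big]\nonumber\\
&\le1-\frac{\beta_S(\theta)}{4},
\end{align}
where we bounded a product by half the sum of the squares and used $\langle u,u\rangle_\theta\le1$.

There are at most $2J|\Theta|$ such comparisons. Put $\ell=\log(2J|\Theta|/\delta)$. By Markov's inequality, with probability at least $1-\delta$ all of them satisfy $Y\le2\ell-L\alpha_S/2$ or $Y\le2\ell-L\beta_S/2$, respectively. The objective in \eqref{eq:est} is then at least $-2\ell$ at $\ttheta$, and hence also at $\htheta$. So $Y\ge-2\ell$ in every comparison between $\ttheta$ and $\htheta$, which gives
\begin{align}\label{eq:master}
\alpha_S(\htheta)\le\frac{8\ell}{L}\quad(S\in\mathcal S_\ttheta),\qquad
\beta_S(\htheta)\le\frac{8\ell}{L}\quad(S\in\mathcal S_\htheta).
\end{align}
Combining this with \eqref{eq:key}, we conclude that for any finite family and any $k\ge1$ the $k$-step MPL estimator satisfies, with probability at least $1-\delta$,
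\begin{align}\label{eq:kstep}
\Hl(\htheta)\le8\Big(1+\frac{T_\htheta}{k}\Big)\frac{\log(2|\Theta|/\delta)}{L},\qquad
\Delta(\htheta)\le8\Big(1+\frac{T_0}{k}\Big)\frac{\log(2|\Theta|/\delta)}{L}.
\end{align}
With $k=N$, i.e. one sweep, each candidate handles as many conditional distributions as in MPL, and the factor $T$ is reduced to $1+T/N$. With $k\ge T_0$ the energy is learned at the ML rate, however slowly the other candidates mix.

Continuous families can be treated by discretisation. If the true energy is uniformly within $1/L$ of that of some $\theta_*\in\Theta$, then the law of the data is at most $\mathrm{e}^2$ times its law under $\theta_*$. So \eqref{eq:kstep} holds with $\theta_*$ in place of $\ttheta$ and with probability at least $1-\mathrm{e}^2\delta$. For energies that are uniformly Lipschitz in $d$ bounded parameters this needs $\log|\Theta|=O(d\log L)$.

The term $T/k$ is not an artefact of our estimator. Theorem~\ref{thm:query} in the Appendix shows that any method which evaluates the energies at $Q$ configurations has worst-case error at least of order $\min\{1,T\log|\Theta|/Q\}$, even with polynomially many samples. For $Q=kL$ this has the form of \eqref{eq:kstep}. For Ising spins and a bounded number of candidates the two bounds match. An error $\Hl\le\varepsilon^2$ then requires of order $1/\varepsilon^2$ samples, as it does for any estimator, and of order $T/\varepsilon^2$ evaluations. The $k$-step estimator with $k=\lceil T\rceil$ achieves both at once, whereas MPL can need of order $T/\varepsilon^2$ samples, with $N+1$ configurations evaluated for each.

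%

Two difficulties are left. The first is that $T_0$ is very large when $P$ has several modes. The second is that $T_\htheta$ cannot be replaced by $T_0$ in the bound on $\Hl$. To see this, take two candidates on $\{-1,1\}^N$, labelled at random: the true one $w=1$, and $w(s)=1+4^N\delta_{s,z}$ with a uniformly random $z$. They look identical unless $z$ is sampled or evaluated, which has probability at most $(L+Q)2^{-N}$, and yet the wrong one has $\Hl\to1$. We remove both difficulties by returning a sampler instead of a candidate. (A related gain from leaving the candidate family occurs in Ref.~\cite{hanneke}.) As in Ref.~\cite{klv}, the sampler is started from the data.

Let $M_{\theta\chi}$ be the Metropolis update with target $P_\theta$ and proposal $K_\chi^k$. From $s$ it draws $y\sim K_\chi^k(s,\cdot)$ and accepts with probability $\min\{1,F(y)/F(s)\}$, where $F=w_\theta/w_\chi$. It stays at $s$ if $w_\theta(s)w_\chi(s)=0$. This update is reversible for $P_\theta$. We list the candidates as $\chi_1,\ldots,\chi_{|\Theta|}$ and put $W_{\theta,j}=M_{\theta\chi_1}\cdots M_{\theta\chi_j}$, with $W_{\theta,0}$ the identity. The adjoint $W_{\theta,j}^*$ is the same product in reverse order, so $(W_{\theta,j}+W_{\theta,j}^*)/2$ is reversible and can be simulated. We compute $\htheta$ from \eqref{eq:est}, with $\mathcal S_\theta$ consisting of these $|\Theta|$ matrices and $K_\theta^k$, so that $J=|\Theta|+1$. The sampler picks one of $L$ fresh data points uniformly and applies $W_{\htheta,|\Theta|}$ to it. Given the data, its output has the law $R=\hat P_LW_{\htheta,|\Theta|}$, where $\hat P_L$ is the empirical distribution of the fresh points.

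The idea is that one of the updates uses the true dynamics, and that the comparisons certify that the others do no harm. Assume \eqref{eq:master}, put $\epsilon=4\sqrt{\ell/L}$, and drop the subscript $\htheta$ from $W$ and $M$. Since $W_j$ preserves $P_\htheta$, the Cauchy--Schwarz inequality gives
\begin{align*}
1-\frac{\epsilon^2}{2}\le\langle u,W_ju\rangle_\htheta=\sum_yu(y)\sum_sP_\htheta(s)W_j(s,y)u(s)\le\sum_y\sqrt{P(y)\,(PW_j)(y)} .
\end{align*}
Hence $\TV(PW_j,P)\le\epsilon$ for every $j$. Next let $\chi_j=\ttheta$, and write $W_{|\Theta|}=W_{j-1}M_\ttheta W'$. The update $M_\ttheta$ refuses a move from $s$ to $y$ with probability at most $2\sqrt{1-A^2}\le2\sqrt{2(1-A)}$, where $A=A(f(s),f(y))$. By Jensen's inequality and \eqref{eq:master},
\begin{align}\label{eq:accept}
\sum_sP(s)\,\TV\big(M_\ttheta(s,\cdot),K_0^k(s,\cdot)\big)\le2\epsilon .
\end{align}

Now move each fresh point by $W_{j-1}$. This gives independent points $z^\mu$ with law $PW_{j-1}$, which we couple to independent points $\tilde z^\mu$ with law $P$ so that $z^\mu\ne\tilde z^\mu$ with probability at most $\epsilon$. The $\chi^2$ divergence of $L^{-1}\sum_\mu K_0^k(\tilde z^\mu,\cdot)$ from $P$ has mean $(\nu_k-1)/L$, where by reversibility
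\begin{align}
\nu_k=\sum_{s,y}\frac{P(s)K_0^k(s,y)^2}{P(y)}=\mathrm{tr}\,K_0^{2k}.
\end{align}
Using the convexity of $\TV$, the coupling and \eqref{eq:accept}, we obtain
\begin{align*}
\E\,\TV(\hat P_LW_j,P)\le\E\,\TV\Big(\frac1L\sum_\mu M_\ttheta(z^\mu,\cdot),P\Big)\le3\epsilon+\frac12\sqrt{\frac{\nu_k-1}{L}}.
\end{align*}
Applying $W'$ does not increase distances, and $\TV(PW',P)\le\TV(P,PW_j)+\TV(PW_{|\Theta|},P)\le2\epsilon$. Thus, for any finite family, any true distribution in it and any $k$, with probability at least $1-\delta$ over the first stage we have
\begin{align}\label{eq:sampler}
\E\,\TV(R,P)\le20\sqrt{\frac{\log\big(2|\Theta|(|\Theta|+1)/\delta\big)}{L}}+\frac12\sqrt{\frac{\nu_k-1}{L}},
\end{align}
where the expectation is over the fresh points.

The number $\nu_k$ counts the states of the true distribution that are metastable on the time scale $k$. Suppose that there are $q$ values per site and that at most $m$ eigenvalues of $K_0$ exceed $1-1/T$, which is the higher-order spectral gap condition of Ref.~\cite{klv}. Then $\nu_k\le m+1$ as soon as $k\ge\frac12TN\log q$. So $O((m+\log|\Theta|)/\varepsilon^2)$ samples give accuracy $\varepsilon$, and $T$ and $N$ enter only through the amount of simulation.

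To summarise, we have replaced the consistency of MPL for a general model by a finite-sample bound, and shown that its loss relative to ML is exactly of the order of the relaxation time in the worst case. The $k$-step pseudo-likelihood pays for this loss with simulation instead of data, and a variant of it learns multimodal distributions with no assumption on the candidates. These results concern sample sizes and energy evaluations, and we have not addressed the cost of searching $\Theta$. The $k$-step estimator runs $kL$ updates for each candidate, so for large families its total cost exceeds the lower bound of Theorem~\ref{thm:query} by a factor $|\Theta|$. Likewise the sampler uses $k|\Theta|$ updates per output, whereas the algorithm of Ref.~\cite{klv} runs in polynomial time on the Ising models considered there. We do not know whether this dependence on $|\Theta|$ can be avoided for a general model.

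\appendix
\section{Theorems and Lemma}

Here we prove the two lower bounds quoted in the main text.

\begin{theorem}\label{thm:mpl}
Let $P$ be any positive distribution on $\{-1,1\}^N$, $N\ge5$, with relaxation time $T$, and let $1\le m\le2^N/3$. There are families $\Theta_L$ of $2^m+1$ distributions, which contain $P$ and whose relaxation times tend to $T$, such that for data from $P$ the MPL estimator satisfies
\begin{align*}
\liminf_{L\to\infty}\ \mathrm{Prob}\Big[\min\{\Hl(\htheta),\Delta(\htheta)\}\ge\frac{mT}{600L}\Big]\ge\frac14 .
\end{align*}
\end{theorem}

\begin{proof}
The matrix $1-K_0$ has trace $2^{N-1}$ and spectrum in $[0,1]$, so at least $2^N/3$ of its eigenvalues are at least $1/4$. Take orthonormal eigenfunctions $\psi_1,\ldots,\psi_m$ with eigenvalues $\lambda_j\ge1/4$. Take also a normalised eigenfunction $\psi_0$ with eigenvalue $1/T$. Testing the definition of $T$ on a function of one spin gives $T\ge N>4$, so $\psi_0$ is orthogonal to the others. Let $\Theta_L$ consist of $P$ and of
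\begin{align*}
P_\sigma\propto P\,\mathrm{e}^{g_\sigma/\sqrt L},\qquad g_\sigma=\frac1{12}\Big(\sqrt{mT}\,\psi_0+\sum_{j=1}^m\sigma_j\psi_j\Big),\qquad\sigma\in\{-1,1\}^m .
\end{align*}
These tend to $P$, and so their relaxation times tend to $T$. Both $L\Hl(\sigma)$ and $L\Delta(\sigma)$ tend to $\Var_0\,g_\sigma/4=m(T+1)/576$. It therefore suffices to show that some $\sigma$ has a larger pseudo-likelihood than $P$ with limiting probability at least $1/4$.

Let $\E_i$ and $\Var_i$ be the mean and variance over $s_i$ given $s_{-i}$ under $P$. Multiplying $P$ by $\mathrm{e}^{tg}$ changes $\log P(s_i|s_{-i})$ by $t(g-\E_ig)-\frac12t^2\Var_i\,g+O(t^3)$. By the central limit theorem and the law of large numbers, the variables $(L/N)(\PL_L(\sigma)-\PL_L(\ttheta))$ converge jointly in law to
\begin{align*}
\frac1{12}\Big(\sqrt{m/T}\,\xi_0+\sum_{j=1}^m\sigma_j\lambda_j\xi_j\Big)-\frac{m+\sum_{j=1}^m\lambda_j}{288},
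\end{align*}
where the $\xi_j$ are independent standard Gaussians. The maximum over $\sigma$ is positive if $\xi_0\ge0$ and $\sum_{j\ge1}|\xi_j|>m/3$. These two events are independent. Each has probability at least $1/2$, the second because $\mathrm{Prob}[|\xi_j|>2/3]>1/2$.
\end{proof}

For the second bound we need a property of random subsets of the cube $V=\{-1,1\}^n$. Write a function on $V$ as $g=\sum_I\hat g_I\,e_I$, where $e_I(v)=\prod_{i\in I}v_i$. The Dirichlet form of Glauber dynamics for the uniform distribution is $\mathcal D(g)=\sum_I|I|\,\hat g_I^2/n$, and the variance of $g$ is at most $n\mathcal D(g)$.

\begin{lemma}\label{lem:trace}
Let $U$ contain each point of $V$ independently with probability $\kappa$. With probability at least $1-4\cdot2^{-0.06n}/\kappa$, every function $g$ satisfies
\begin{align*}
\frac1{|U|}\sum_{v\in U}(g(v)-\hat g_\emptyset)^2\le\Big(6n+\frac{40}{\kappa}\Big)\mathcal D(g).
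\end{align*}
\end{lemma}

\begin{proof}
Consider the matrix $\Gamma_{II'}=(\kappa2^n)^{-1}\sum_{v\in U}e_I(v)e_{I'}(v)$ with $|I|,|I'|\le n/10$. It has at most $2^{0.47n}$ rows, its mean is the identity, and each entry has variance at most $1/(\kappa2^n)$. Markov's inequality for the squared Frobenius norm gives $\|\Gamma-1\|\le1/2$ with the stated probability. The entry $\Gamma_{\emptyset\emptyset}$ then shows that $|U|\ge\kappa2^n/2$.

Write $g-\hat g_\emptyset=g_1+g_2$, where $g_1$ contains the terms with $1\le|I|\le n/10$. The mean of $g_1^2$ over $U$ is at most three times its mean over $V$, and so at most $3n\mathcal D(g)$. The mean of $g_2^2$ over $U$ is at most $2/\kappa$ times its mean over $V$, and so at most $20\mathcal D(g)/\kappa$. We finish with $(g_1+g_2)^2\le2g_1^2+2g_2^2$.
\end{proof}

\begin{theorem}\label{thm:query}
There is an absolute constant $c>0$ such that the following holds for every $C$ and all sufficiently large even $N$. Let $52N\le T\le N^C$, let $1\le m,L,Q\le N^C$, and let $\Theta=\{-1,1\}^m$. Consider any randomised method that receives $L$ samples and adaptively chooses at most $Q$ configurations $s$, at which it is told $w_\theta(s)$ for all $\theta\in\Theta$. It has no other access to the model, and it returns some $\htheta\in\Theta$. Then there are a model on $\{-1,1\}^N$ with $T_\theta\le T$ for all $\theta$, and a true parameter $\ttheta$, for which
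\begin{align*}
\E\,\Hl(\htheta)\ge c\min\{1,mT/Q\}.
\end{align*}
\end{theorem}

\begin{proof}
We write $s=(v,v')\in V\times V$ with $n=N/2$, and put $\kappa=640/T\le1/4$ and $\varepsilon^2=\min\{1/16,\,m/(24\kappa Q)\}$. Draw $\ttheta$ uniformly from $\Theta$. Independently for each $v\in V$, give $v$ the colour $(j,\sigma)$, where $1\le j\le m$ and $\sigma=\pm1$, with probability $\kappa(1+\sigma\theta_{0,j}\varepsilon)/(2m)$. With the remaining probability $1-\kappa$ leave it uncoloured. Let $U$ be the set of coloured points, and let $U'$ be an independent random subset as in Lemma~\ref{lem:trace}. Denoting the colour of $v$ by $(j(v),\sigma(v))$, we define
\begin{align*}
w_\theta(v,v')=\frac{\mathbf 1[v\in U]}{1+\sigma(v)\theta_{j(v)}\varepsilon}+\mathbf 1[v'\in U'] .
\end{align*}
We call the model \textit{typical} if $U$ and $U'$ satisfy the inequality of Lemma~\ref{lem:trace}, and the sizes of $U'$ and of all colour classes are within a factor $1\pm1/N$ of their means. These means are exponentially large, so by the lemma and Chebyshev's inequality the model is typical with probability $1-o(1)$.

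Firstly, we bound the relaxation times of a typical model. Let $\pi$ be the equal mixture of the uniform distributions on $U\times V$ and $V\times U'$. For a function $g(v,v')$, let $\mathcal D_*$ be the mean of $\mathcal D(g(v,\cdot))$ over $v\in U$ plus the mean of $\mathcal D(g(\cdot,v'))$ over $v'\in U'$. The Dirichlet form for $\pi$ equals $N^{-1}\sum_i\min_h\E_\pi(g-h)^2$, where $h$ does not depend on $s_i$. Keeping for each $i$ only the component of the mixture in which $s_i$ is free, we see that it is at least $\mathcal D_*/4$.

Let $\bar g(v)$ and $\bar g'(v')$ be the means of $g(v,\cdot)$ and $g(\cdot,v')$ over $V$. Applying Lemma~\ref{lem:trace} to the rows and to the columns gives
\begin{align*}
\E_{U\times U'}(\bar g-\bar g')^2\le2\,\E_{U\times U'}\big[(g-\bar g)^2+(g-\bar g')^2\big]\le2(3N+40/\kappa)\,\mathcal D_* .
\end{align*}
Centring $g$ at the mean of $\bar g'$ over $U'$, we also have $\Var_\pi\,g\le\frac12[n\mathcal D_*+\E_{U\times U'}(\bar g-\bar g')^2]$. So the relaxation time of $\pi$ is at most $13N+160/\kappa$. The ratio $P_\theta/\pi$ varies by at most a factor of two on their common support. The variance and the Dirichlet form are both minima of averages of squares, so the usual comparison argument~\cite{holley} gives $T_\theta\le26N+320/\kappa\le T$.

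Secondly, suppose that $\theta$ differs from $\ttheta$ in a fraction $x$ of its components. Let $\omega=(1+\varepsilon)/(1-\varepsilon)$, and consider the configurations with $v\in U$, $v'\notin U'$ and $\theta_{j(v)}\ne\theta_{0,j(v)}$. On these $w_\theta/w_\ttheta$ equals $\omega$ or $1/\omega$, according to whether or not $\sigma(v)=\theta_{0,j(v)}$. In a typical model each of the two cases has probability $(1+o(1))\,x(1-\kappa)/4\ge x/6$ under $P$. Since $\Hl\ge\frac12\sum_sP(s)(\sqrt{f(s)}-1)^2$, we obtain
\begin{align}\label{eq:sep}
\Hl(\theta)\ge\frac{x}{12}\min_t\big[(t\sqrt\omega-1)^2+(t/\sqrt\omega-1)^2\big]=\frac{x\varepsilon^2}{6(1+\varepsilon^2)}\ge\frac{x\varepsilon^2}{7}.
\end{align}

Thirdly, we bound the information available to the method, which we may increase. We regard $P$ as a mixture of the two terms of $w_\ttheta$ and label each sample with the term that produced it, and also with the colour of $v$ if it was the first term. We let each evaluation reveal the colour of $v$ and whether $v'\in U'$. We compare this with a \textit{planted} experiment, in which the labelled samples are drawn first and independently of $\ttheta$. Each is a uniform point $(v,v')$. With probability $1/2$ its $v$ is given a uniformly chosen colour, and otherwise its $v'$ is placed in $U'$. If a point is planted twice we keep the first assignment. All other assignments are then drawn as before.

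When the planted points are distinct, the probability of any model and labelled sample in the real experiment is $(2\kappa4^n/Z_\ttheta)^L$ times its probability in the planted one. In the planted experiment the points are distinct with probability at least $1-L^22^{-n}$, and Chebyshev's inequality gives $Z_\ttheta\le2\kappa4^n(1+2^{-n/4})$ with probability $1-o(1)$. So the two experiments are at total variation distance $o(1)$.

In the planted experiment, changing the sign of $\theta_{0,j}$ affects only the law of the colours not yet seen. For one colour the relative entropy of this change is $(\kappa\varepsilon/m)\log\omega\le3\kappa\varepsilon^2/m$, and each evaluation reveals at most one new colour. By the chain rule, the relative entropy for everything the method sees is at most $3Q\kappa\varepsilon^2/m\le1/8$. By Pinsker's inequality the total variation distance is at most $1/4$. As in Assouad's lemma~\cite{tsybakov}, each component of $\htheta$ is therefore wrong with probability at least $3/8$.

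In the real experiment the fraction $x$ of wrong components thus satisfies $\E\big[x\,\mathbf 1[\text{typical}]\big]\ge3/8-o(1)$. By \eqref{eq:sep}, some typical model and some $\ttheta$ have $\E\,\Hl(\htheta)\ge\varepsilon^2/20$, which is the claim.
\end{proof}

\end{document}
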